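\documentclass[onecolumn,11pt,a4paper,aps]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\eq}[1]{\begin{equation}#1\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ch}{\mathrm{ch}\,}
\newcommand{\sh}{\mathrm{sh}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\hc}{\mathrm{h.c.}}
\newcommand{\ceff}{c_{\mathrm{eff}}}

\begin{document}

\title{Entanglement across defects in finite critical chains:\\ revivals and late times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two free-fermion half-chains of length $L$ are suddenly joined by a conformal or
non-conformal defect. We determine their entanglement entropy up to a bounded remainder,
at every time up to almost $L^2$ ($L^3$ at half filling) and in the time average beyond.
The revivals are incomplete, and a second logarithmic evolution sets in for $t\gg L$.
It ends at a value given by three effective central charges, which the transmission of
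the defect alone does not fix.
\end{abstract}

\maketitle

\section{Introduction}

A defect in a critical free-fermion chain is a marginal perturbation, and this shows up in
the entanglement. If the chain is divided at the defect into two parts of $L$ sites, the
ground-state entropy grows as
\eq{S=\frac{\ceff}{6}\ln L ,\label{static}}
where the effective central charge $\ceff$ is a known function of the transmission
amplitude at the Fermi level \cite{P05,SS08,EP10}.

The same coefficient governs a local quench \cite{EP07,CC07}, in which the parts are
prepared separately and then joined. For $t\ll L$ one has $S=(\ceff/3)\ln t$. This was seen
numerically \cite{ISL09,KL09}, and Eisler and Peschel \cite{EP12} traced it to an exact
relation between the entanglement spectra with and without a conformal defect. They inferred
the homogeneous spectrum from conformal field theory and numerics. A field-theoretical
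derivation was given later by Wen, Wang and Ryu \cite{WWR18}. For longer times, the best
available description is the periodic law
\eq{S(t)=\frac{\ceff}{3}\ln\left|L\sin\frac{\pi vt}{2L}\right|+\mathrm{const},\label{cft}}
with Fermi velocity $v$. St\'ephan and Dubail \cite{SD11} derived it for homogeneous chains,
and it was carried over to defects in \cite{EP12}. It was expected to apply for $t\ll L^2$,
and the deviations seen on the lattice \cite{SD11,CoCa13} were regarded as non-universal
corrections. The decay of revivals has been calculated for global quenches
\cite{MAC20,CE23}, but the quasiparticle picture used there gives only extensive terms.

Here we calculate $S(t)$ on the lattice, for any common filling and a family of defects which
includes both types studied in \cite{EP12}. The result, Eq.~(\ref{main}) below, has a
remainder which we prove to be bounded. It confirms (\ref{cft}) during the first half period,
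but shows that this law generally fails at leading order long before $t\sim L^2$. At the
revivals the entropy remains of order $\ln L$. Between them it drifts linearly in
$\ln(t/L)$, until it reaches
\eq{\overline S=\frac{\ceff(s)+\ceff(s_+)+\ceff(s_-)}{6}\,\ln L+O(1).\label{late}}
Here $s$ is the transmission amplitude and $s_\pm$ are two further amplitudes of the defect.
The drift is upwards for a conformal defect and downwards for a weak bond.

\section{Model and method}

We number the sites of each half-chain outwards from the junction, $m=1,\dots,L$. For
$|a|\le1$, let $h_a$ be the $L\times L$ matrix with elements $-1/2$ between neighbouring
sites and $(h_a)_{11}=-a/2$. The single-particle Hamiltonian after the quench is
\eq{h_0\otimes1-\frac12|1\rangle\langle1|\otimes
\begin{pmatrix}-b&\lambda\\ \lambda&b\end{pmatrix},\qquad
\lambda>0,\quad g=\sqrt{\lambda^2+b^2}\le1,\label{ham}}
where the second factor distinguishes left from right. The bond defect is $b=0$ and the
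conformal defect is $g=1$. Initially the lowest $q_FL/\pi+O(1)$ levels of $h_0$ are filled
on both sides, and $P$ is the projector onto them. The parameters $\lambda$, $b$ and
$0<q_F<\pi$ are fixed, and $v=\sin q_F$. We write $C$ and $\kappa$ for positive constants
which may change from line to line but do not depend on $L$ or $t$.

Diagonalizing the $2\times2$ matrix splits (\ref{ham}) into two sectors $h_\pm=h_{\pm g}$
and leaves the initial projector $P\otimes1$ unchanged. With $U_\pm=\ee^{-ih_\pm t}$ and
$P_\pm=U_\pm PU_\pm^\dag$, the correlation matrix of one half is therefore, up to
transposition, $\mathbf C=\cos^2\!\psi\,P_++\sin^2\!\psi\,P_-$, where $\sin2\psi=\lambda/g$.
Since $P_\pm$ are projectors,
\eq{4\mathbf C(1-\mathbf C)=(\lambda/g)^2D^2,\qquad D=P_+-P_- .}
For $g=1$ this is the relation of \cite{EP12}. The entropy becomes
\eq{S=\tr F(\lambda D/g),\qquad F(x)=H\Big(\frac{1+\sqrt{1-x^2}}{2}\Big),\label{ent}}
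with $H(x)=-x\ln x-(1-x)\ln(1-x)$. We set $F=\ln2$ for $|x|>1$. One has $F(0)=0$ and
$F'(1/\ch\omega)=\omega/\sh\omega\le1$. Lidskii's eigenvalue inequality thus gives
$|\tr F(Y)-\tr F(Y')|\le\|Y-Y'\|_1$ for Hermitian trace-class operators. We may therefore
drop terms of bounded trace norm from $D$, and we indicate this by $\simeq$.

The boundary of $h_a$ produces the phase shift $\delta_a(q)=-\arg(1-a\ee^{iq})$. We put
\eq{r_a=\ee^{2i\delta_a},\qquad \vartheta=\delta_+-\delta_-,\qquad \Sigma=\delta_++\delta_- ,}
all taken at $q_F$ unless an argument is shown. The angles $\vartheta(q)$ and $\Sigma(q)$ are
the arguments of $1-g^2+2ig\sin q$ and $1-g^2\ee^{-2iq}$, two numbers of equal modulus.
Hence $0<\vartheta\le\pi/2$ and $\cos\Sigma>\cos\vartheta$. The amplitudes in (\ref{late}) are
\eq{s=\frac\lambda g\sin\vartheta=\frac{2\lambda v}{|1-g^2\ee^{2iq_F}|},\qquad
s_\pm=\frac\lambda g|\sin\delta_\pm|=\frac{\lambda v}{|1\mp g\ee^{iq_F}|},\label{ampl}}
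and the effective central charge is \cite{EP10}
\eq{\ceff(s)=\frac6{\pi^2}\int_{-\infty}^\infty\dd\varepsilon\,
F\Big(\frac{s}{\ch\varepsilon}\Big).\label{ceff}}
We abbreviate $\ceff=\ceff(s)$ and $c_\pm=\ceff(s_\pm)$. One more coefficient is needed.
At half filling it is $c_*=\ceff$, and otherwise
\eq{c_*=\frac6{\pi^2}\int_{-\infty}^\infty\dd\varepsilon\,
F\left(\frac{s}{\ch\varepsilon}\sqrt{1-
\frac{(\cos\Sigma-\cos\vartheta)(\cos\Sigma+\ee^{2\varepsilon}\cos\vartheta)}
{\mathrm{ch}^2\varepsilon}}\right)<\ceff .\label{cstar}}

The band curvature enters through an exponent, $\nu=3$ for $q_F=\pi/2$ and $\nu=2$ otherwise.
A wave packet of size $\ell$ at the Fermi level spreads over a distance
$\Delta=t\ell^{1-\nu}$. Its period is
\eq{\tau=\frac2v\Big(L+\frac1{1+g^2}\Big).}
Let $n_0\tau$ be the multiple of $\tau$ nearest to $t\ge1$, and $d=|t-n_0\tau|$. We define
\eq{\begin{aligned}
\ell_3&=\min\{L,\max(d,t^{1/\nu})\},\qquad
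\ell_2=\min\{L,(t/\ell_3)^{1/(\nu-1)}\},\\
\ell_1&=\min\{L,\max(1,(t/L)^{1/(\nu-1)})\},
\end{aligned}\label{lengths}}
so that $1\le\ell_1\le\ell_2\le\ell_3\le L$. Packets smaller than $\ell_1$ have spread over
the whole chain. Those between $\ell_1$ and $\ell_2$ have spread further than $d$, and those
larger than $\ell_3$ are close to their initial form. The next three sections prove that
\eq{S(t)=\frac{\ceff}6\ln\frac{\ell_3^2}{\ell_2}+\frac{c_*}6\ln\frac{\ell_2}{\ell_1}
+\frac{c_++c_-}6\ln\ell_1+\mathcal R(t),\label{main}}
where, for every $\gamma>0$,
\eq{|\mathcal R(t)|\le C_\gamma\quad(1\le t\le L^{\nu-\gamma}),\qquad
\frac1T\int_T^{2T}\dd t\,|\mathcal R(t)|\le C\quad(\text{all }T\ge1).\label{rem}}

The method is to resolve $D$ into wave packets and to diagonalize it by a Mellin
transformation in their size. Hankel operators and the Mellin transformation were used by
Pushnitski and by Frank and Pushnitski for static pairs of spectral projections
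\cite{Pu14,FP15}. The additional task here is to follow the packets through many reflections.

\section{Decomposition into length scales}

With $N=L+1$, the eigenvectors and eigenvalues of $h_a$ are
\eq{\phi^a_k(m)=\mathcal N_k\sin(qm+\delta_a(q)),\quad E^a_k=-\cos q,\quad
Nq+\delta_a(q)=\pi k,\quad k=1,\dots,L.\label{eig}}
We put $x_k=\pi k/N$ and $p_k=x_k-q_F$, and note that $|q-x_k|\le\pi/2N$. The normalization
obeys $\mathcal N_k^2\le4/L$ for all $k$, and $\mathcal N_k^2=2/N+O(L^{-2})$ near the Fermi
level. The wave packets are
\eq{\xi_u(m)=\sqrt{2/\ell}\;\ee^{iq_Fm-m/\ell},\qquad \ell=\ee^u,\quad 0\le u\le\ln L,}
and their complex conjugates $\bar\xi_u$. Summing a geometric series gives, for all $k$,
\eq{\langle\phi^a_k|\xi_u\rangle=\chi_a\sqrt{\frac\pi N}\,f_u(p_k)\,[1+O(\ell/L)]
+O\big((L\ell)^{-1/2}\big),\qquad f_u(p)=\frac{\sqrt{\ell/\pi}}{1+i\ell p},\label{coef}}
where $\chi_a=i\ee^{-i\delta_a}$. Thus, for $\Omega\ge1/L$, the modes with $|p_k|>\Omega$
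carry a weight $O(1/\Omega\ell)$ and those with $|p_k|\le\Omega$ a weight $O(\Omega\ell)$.

Choose $E_F=-\cos q_F+O(1/L)$ at a distance of at least $1/CL$ from the spectra of $h_0$ and
$h_\pm$. Let $\Pi_a$ project onto the levels of $h_a$ below $E_F$. Then $P\simeq\Pi_0$, because
the difference has bounded rank. With $G_a=(h_a-E_F-iy)^{-1}$, the resolvent identity gives
\eq{\Pi_a-\Pi_{a'}=\frac{a'-a}{4\pi}\int_0^\infty\dd y\;G_a|1\rangle\langle1|G_{a'}+\hc}
The ranges $y>y_0$, with $y_0$ small and fixed, and $y<v/L$ contribute a bounded trace norm,
since $\|G_a|1\rangle\|^2\le\min(y^{-2},CL)$. In between, write $y=v/\ell$ and
$E_F+iy=-(\zeta+\zeta^{-1})/2$ with $|\zeta|<1$. Then
$\ln\zeta=iq_F-1/\ell+O(\ell^{-2}+L^{-1})$ and
\eq{\langle m|G_a|1\rangle=\frac{2\zeta^m-\zeta^{L+1}\langle m|G_a|L\rangle}{1-a\zeta}.}
Because $\|G_a|L\rangle\|^2\le C\ell$, the vector $G_a|1\rangle$ equals
$\sqrt{2\ell}\,\xi_u/(1-a\ee^{iq_F})$ up to a relative error $O(1/\ell+\ell/L)$ in norm. This
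error has a bounded integral over $u$. Using
$r_{a'}-r_a=2iv(a'-a)/[(1-a\ee^{iq_F})(1-a'\ee^{iq_F})]$, we obtain
\eq{\Pi_a-\Pi_{a'}\simeq(r_{a'}-r_a)K+\hc,\qquad
K=\frac1{4\pi i}\int_0^{\ln L}\dd u\,|\xi_u\rangle\langle\bar\xi_u| .}
Now $P_\pm=\Pi_\pm+U_\pm(P-\Pi_\pm)U_\pm^\dag$ and $r_0=1$. Hence, uniformly in time,
\eq{D\simeq(r_--r_+)K+(r_+-1)U_+KU_+^\dag+(1-r_-)U_-KU_-^\dag+\hc\label{D}}
The right-hand side is built from the six packets $\xi_u$, $\bar\xi_u$, $U_\pm\xi_u$ and
$U_\pm\bar\xi_u$. Its spectrum is determined by their scalar products, which form a
$6\times6$ kernel $\Gamma(u,u')$.

To find these, we need the overlaps of the two eigenbases. They follow from another geometric
sum, because $\phi^a_k(m)=(-1)^{k+1}\mathcal N_k\sin q(N-m)$. If one of the two levels is near
the Fermi level, the overlap is $O(1/(1+|k-k'|))$. If both are, it equals
$(-1)^{k-k'}\sin[N(q-q')]/[N(q-q')]+O(1/L)$, which by (\ref{eig}) is
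\eq{\langle\phi^+_k|\phi^-_{k'}\rangle=
\frac{\sin\vartheta(x_k)}{\vartheta(x_k)-\pi(k-k')}+O(1/L).\label{over}}

A first consequence is that distant scales decouple. Let $\ell'=M^3\ell$ with $M$ large, and
expand each evolved packet in the basis of its own sector. Up to errors of norm
$O(M^{-1/2})$, a packet of size $\ell'$ lies in $|p_k|\le M/\ell'$ and one of size $\ell$ in
$|p_k|>M^2/\ell'$. The block of overlaps between these two sets has Hilbert--Schmidt norm
$O(M^{-1/2})$. Therefore, at all times,
\eq{|\Gamma(u,u')|\le C\,\ee^{-|u-u'|/6}.\label{decay}}

A second consequence is a representation on a circle. The function
$w(\theta)=\ee^{i\vartheta(\theta-\pi)/\pi}$, $0<\theta<2\pi$, has the Fourier coefficients
$w_j=\sin\vartheta/(\vartheta-\pi j)$, so the matrix $w_{k-k'}$ has norm at most one. For
$|p_k|,|p_{k'}|\le\Omega$, with $\Omega\ge1/L$ small, (\ref{over}) equals
\[
w_{k-k'}\,\frac{\sin\vartheta(x_k)}{\sin\vartheta}
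+O\Big(\frac{\Omega}{1+|k-k'|^2}+\frac1L\Big).
\]
This differs from $w_{k-k'}$ by $O(\Omega)$ in operator norm. Two vectors
$\sum_k\alpha^\pm_k\phi^\pm_k$ of bounded norm in this window thus have the scalar product
\eq{\int_0^{2\pi}\frac{\dd\theta}{2\pi}\,\bar A_+(\theta)A_-(\theta)\,w(\theta)+O(\Omega),
\qquad A_\pm(\theta)=\sum_k\alpha^\pm_k\ee^{ik\theta}.\label{saw}}

\section{Evolution of the wave packets}

Equation (\ref{eig}) defines $E^a_k$ also for real $k$. With $x=\pi k/N=q_F+p$ one has
\eq{E^a_k=-\cos x-\delta_a(x)\sin x/N+O(N^{-2}).\label{levels}}
This holds in a complex neighbourhood of $q_F$ and can therefore be differentiated. The
position of mode $k$ on the circle is $\theta_a=t\,\partial_kE^a_k=\pi t\sin q/(N+\delta_a'(q))$.
Using $\delta'_\pm(\pi/2)=-g^2/(1+g^2)$, one finds in both sectors
\eq{\theta_a=\frac{2\pi t}\tau+\frac{\pi t}L
\Big[\beta p^{\nu-1}+O\big(\bar p^{\,\nu}+\bar p^{\,\nu-2}/L\big)\Big],\qquad
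|\partial_p\theta_a|\le C\frac tL\,\bar p^{\,\nu-2}.\label{theta}}
Here $\bar p=|p|+1/L$, and $\beta=\cos q_F$ for $\nu=2$ while $\beta=-1/2$ for $\nu=3$.
The level differences are, for $|j|\ll N$,
\eq{E^+_{k+j}-E^-_k=\frac{\Phi_j(x)}N+O\Big(\frac{1+j^2}{N^2}\Big),\qquad
\Phi_j(x)=(\pi j-\vartheta(x))\sin x .\label{diff}}
Since $\vartheta'(x)=\sin\vartheta(x)\cos\vartheta(x)\cot x$, it follows that
\eq{\Phi_j'(x)=\big[\pi j-\vartheta(x)-\sin\vartheta(x)\cos\vartheta(x)\big]\cos x .}
The quantity subtracted from $\pi j$ lies in $(0,\pi/2]$, so the bracket never vanishes.
Writing $\asymp$ for equality up to bounded factors, we have near $q_F$
\eq{|\Phi_j'|\asymp(1+|j|)\,|p|^{\nu-2},\qquad|\Phi_j^{(\nu-1)}|\asymp1+|j| .\label{nondeg}}
The same holds for $E^+_{k+j}-E^+_k$ with $j\ne0$, where $\Phi_j=\pi j\sin x$.

We use three standard estimates for sums over at most $n$ consecutive integers. If $\varphi'$
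stays at a distance $\eta$ from $2\pi\mathbb Z$ and has total variation $V$, summation by
parts gives
\eq{\Big|\sum_k\ee^{i\varphi(k)}\Big|\le C(\eta^{-1}+V\eta^{-2}).\label{abel}}
If $|\varphi^{(r)}|\asymp\mu$ with $r=2$ or $3$, van der Corput's tests \cite{Tit} give
\eq{\Big|\sum_k\ee^{i\varphi(k)}\Big|\le Cn\big[\mu^{1/6}+(n^r\mu)^{-1/6}\big].\label{vdc}}
By (\ref{abel}), this is also true for $r=1$ if $V\le C\mu$. An amplitude in the sum multiplies
both bounds by its supremum plus its total variation. Finally, for frequencies separated by at
least $\omega_0$, the Montgomery--Vaughan inequality \cite{MV74} gives
\eq{\frac1T\int_T^{2T}\dd t\,\Big|\sum_kz_k\ee^{i\omega_kt}\Big|^2
\le C\Big(1+\frac1{T\omega_0}\Big)\sum_k|z_k|^2 .\label{mv}}

\emph{Scales above $\ell_3$.} These exist only if $\ell_3<L$, and then $d\le\ell_3$ and
$t\le\ell_3^\nu$. Put $R=(\ell/\ell_3)^{1/2\nu}$. The modes with $|p_k|>R/\ell$ have weight
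$O(1/R)$. On the others, (\ref{theta}) shows that $tE^a_k$ varies modulo $2\pi$ by
$O(Rd/\ell+tR^\nu/\ell^\nu)=O(\sqrt{\ell_3/\ell})$. So $U_a$ multiplies $\xi_u$ and
$\bar\xi_u$ by one and the same phase, up to an error $O((\ell_3/\ell)^\kappa)$. The three
coefficients in (\ref{D}) add up to zero. Hence these scales contribute a bounded trace norm,
and the integral in $K$ can be stopped at $\ln\ell_3$.

\emph{The limiting packets.} We round each $\ln\ell_i$ down to an integer, which changes
(\ref{main}) by $O(1)$, and consider the intervals $I_1=[0,\ln\ell_1]$,
$I_2=[\ln\ell_1,\ln\ell_2]$ and $I_3=[\ln\ell_2,\ln\ell_3]$. On each of them we compare the
packets with vectors in $L^2(\mathbb R,\dd p)\otimes\mathbb C^3$,
\eq{\xi_u\to\chi_+f_u\otimes e_0,\qquad U_+\xi_u\to\chi_+f_u\otimes e_1,\qquad
U_-\xi_u\to\begin{cases}\chi_-f_u\otimes e_2&\text{on }I_1\\
W\chi_-f_u\otimes e_1&\text{on }I_2,I_3\end{cases}\label{model}}
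where the $e_i$ are orthonormal. For $\bar\xi_u$ one conjugates $\chi_\pm f_u$, but not $W$.
The factor $W$ is a constant phase on $I_3$, and also on $I_2$ if $\nu=3$. On $I_2$ with
$\nu=2$ it is a constant phase times $\exp[-i\vartheta\,\mathrm{sgn}(p\cos q_F)]$. The constant
phases depend on $t$ but not on $u$.

Let $\Gamma^0$ be the kernel of these vectors, and let $\ln\Lambda$ be the distance of $u$ from
the nearer end of its interval. We claim that
\eq{|\Gamma(u,u')-\Gamma^0(u,u')|\le C\Lambda^{-\kappa}\qquad\text{for }|u-u'|\le\ln R,
\label{claim}}
where $R$ is now the integer part of a sufficiently small power of $\Lambda$. On $I_2$ and
$I_3$ this holds at all times. On $I_1$ it holds for $t\le L^{\nu-\gamma}$, with constants
depending on $\gamma$. It also holds there in the root mean square over any interval $[T,2T]$.
For this average we freeze $\ell_1$ at its value for $t=T$, which changes it by at most a
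factor of two.

We may assume that $\Lambda$ is large, and we have $\Lambda\le\ell\le L/\Lambda$. Write
$Y\lesssim Z$ for $Y\le CR^CZ$. Errors $O(R^{-1/2})$ and errors $\lesssim\Lambda^{-\kappa}$
are then both admissible. We keep only the leading term of (\ref{coef}), and only the two sets
of modes
\eq{\mathcal K_\pm=\{k:\ R^{-2}\le\pm\ell p_k\le R^2\}.}
Both steps cause admissible errors. Each set has at most $CR^2L/\ell$ elements. Apart from the
phases $\ee^{-itE_k^a}$, the coefficients on it have supremum and total variation
$\lesssim\sqrt{\ell/L}$.

The product of two packets with the same evolution is now a Riemann sum for $\Gamma^0$, with
an error $\lesssim\ell/L$. Two kinds of products remain. Those between an unevolved and an
evolved packet have the form
\eq{\sum_kz_k\,\ee^{-itE^a_k},\label{first}}
where $z_k$ has supremum and total variation $\lesssim\ell/L$. We must show that they are
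small. Those between the two sectors are given by (\ref{saw}) with $\Omega=R^2/\ell$.

\emph{Scales between $\ell_1$ and $\ell_3$.} Here (\ref{lengths}) gives $\Delta\le CL/\Lambda$
and
\eq{C\Delta\ge\Lambda\max(d,\ell)\quad\text{on }I_2,\qquad
Cd\ge\Lambda\max(\Delta,\ell)\quad\text{on }I_3 .}
For the last inequality, note that $I_3$ has positive length only if $\ell_3=\min(L,d)$. By
(\ref{theta}), $\theta_a-2\pi n_0$ therefore has a fixed sign on each set $\mathcal K_\pm$.
This is the sign of $\beta p^{\nu-1}$ on $I_2$, and that of $t-n_0\tau$ on $I_3$. The values
of $\theta_a$ fill an arc at a distance $\eta$ from $2\pi\mathbb Z$, with total variation $V$,
where
\eq{\eta\gtrsim\Lambda\ell/L,\qquad V\lesssim\min(\eta,1/\Lambda).}
Thus (\ref{abel}) shows that (\ref{first}) is $\lesssim\ell/(L\eta)\lesssim1/\Lambda$.

Next, consider the part of $A_-$ which comes from one of the two sets, and put
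$\eta'=\min(\eta/2,\Lambda^{-1/2})$. At a distance $\eta''\ge\eta'$ from the arc, this part is
$\lesssim\sqrt{\ell/L}/\eta''$ by (\ref{abel}). Its weight outside the $\eta'$-neighbourhood
of the arc is therefore $\lesssim\ell/(L\eta')\lesssim\Lambda^{-1/2}$. The neighbourhood is
short and avoids the jump of $w$ at $\theta=0$. So $w$ can be replaced by the constant
$\exp[i\vartheta(2t/\tau-2n_0-1)]$ if the sign is positive, and by $\ee^{2i\vartheta}$ times
this constant if it is negative. This is the origin of $W$.

Parseval's identity now turns (\ref{saw}) into sums of $\bar\alpha^+_k\alpha^-_k$ over
$\mathcal K_\pm$. By (\ref{diff}) and (\ref{nondeg}), the phase $t(E^+_k-E^-_k)$ in these sums
differs from its value at $p=0$ by $\lesssim\Delta/L\lesssim1/\Lambda$. What remains is a
Riemann sum for $\Gamma^0$, which proves (\ref{claim}) on $I_2$ and $I_3$.

\emph{Scales below $\ell_1$.} Here (\ref{saw}) must be shown to be small as well. We argue as
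in the proof of the Erd\H{o}s--Tur\'an inequality. Let $\tilde w$ be the Fourier series of $w$
truncated at $|j|\le R^2$. Summation by parts gives $|w-\tilde w|\le C/(1+R^2|\theta|)$ for
$|\theta|\le\pi$. Hence $|w-\tilde w|^2\le C(R^{-2}+\mathcal F_R/R)$, where
$\mathcal F_R(\theta)=\sum_{|j|<R}(1-|j|/R)\ee^{ij\theta}$ is the Fej\'er kernel. By the
Cauchy--Schwarz inequality, the integral in (\ref{saw}) is at most
\eq{C\sum_{|j|\le R^2}\Big|\sum_k\bar\alpha^+_{k+j}\alpha^-_k\Big|
+\frac C{\sqrt R}\bigg(1+\sum_{0<|j|<R}\Big|\sum_k\bar\alpha^+_{k+j}\alpha^+_k\Big|\bigg)^{1/2}.
\label{second}}
The sums over $k$ are like (\ref{first}), but contain the level differences (\ref{diff}) as
frequencies. We treat $\mathcal K_+$ and $\mathcal K_-$ separately.

Suppose first that $t\le L^{\nu-\gamma}$. For (\ref{first}) we use (\ref{vdc}) with $r=\nu$
and $\mu=t/L^\nu$, as allowed by (\ref{levels}). For the sums in (\ref{second}) we use it with
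$r=\nu-1$ and $\mu=(1+|j|)t/L^\nu$, as allowed by (\ref{nondeg}). On $I_1$, both $t/\ell^\nu$
and $t/(L\ell^{\nu-1})$ are at least $\Lambda$. Every sum is therefore
$\lesssim L^{-\gamma/6}+\Lambda^{-1/6}$, which suffices because $\Lambda\le L$.

For the time average we use (\ref{mv}), with $\sum_k|z_k|^2\lesssim\ell/L$. The frequencies
are separated by $\omega_0\gtrsim1/L$ in (\ref{first}), and by
$\omega_0\gtrsim L^{-2}\ell^{2-\nu}$ in (\ref{second}). Every mean square is therefore
$\lesssim\ell/L+L\ell^{\nu-1}/T\lesssim1/\Lambda$. This completes the proof of (\ref{claim}).

\section{Entanglement entropy}

Write the right-hand side of (\ref{D}), cut off at $\ln\ell_3$, as $B\mathsf TB^\dag$. The
operator $B$ maps a six-component function of $u$ to the corresponding superposition of
packets, and $\mathsf T$ is a constant Hermitian matrix. Since $B^\dag B=\Gamma$, the nonzero
eigenvalues are those of $\Gamma^{1/2}\mathsf T\Gamma^{1/2}$.

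To obtain a solvable comparison operator, substitute $p=\pm\ee^{-\sigma}$. This unitary change
of variable turns $f_u$ into the two-component function
$\pi^{-1/2}\ee^{(u-\sigma)/2}/(1\pm i\ee^{u-\sigma})$, and $W$ into a constant diagonal matrix.
For an interval $I_i$ of length $X\ge1$, we sum the vectors (\ref{model}) over all shifts of
$\sigma$ by multiples of $X$, and regard them as functions on a circle of length $X$. Different
intervals are given orthogonal spaces. Let $B'$ and $\Gamma'$ be the resulting operators.
Within an interval, $\Gamma'(u,u')=\sum_n\Gamma^0(u,u'+nX)$, and $\Gamma^0$ also obeys
(\ref{decay}). In particular, $\Gamma$ and $\Gamma'$ have bounded operator norms.

Divide the $u$-axis into unit cells, and let $\rho_{ij}$ be the Hilbert--Schmidt norm of the
block of $\Gamma-\Gamma'$ between cells $i$ and $j$. Let $d_i$ be the distance of cell $i$ from
the nearer end of its interval. Combining (\ref{decay}) and (\ref{claim}) gives
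\eq{\rho_{ij}\le C\ee^{-\kappa(|i-j|+d_i)}+C\ee^{-\kappa(X-|i-j|)},}
where the second term occurs only for two cells in the same interval. Hence
$\sum_{ij}\rho_{ij}^{1/4}\le C$. For the time average the same bound follows from Jensen's
inequality.

All packets, including the limiting ones, continue analytically to $|\mathrm{Im}\,u|\le1$ with
bounded norm. A Taylor expansion about the centre of a cell thus approximates $B$ and $B'$ on
that cell by operators of rank $6n$, with an error $O(2^{-n})$. The $n$-th singular value of
a block of $\Gamma-\Gamma'$ is therefore at most $\min(\rho_{ij},C\ee^{-\kappa n})$. We now use
two known inequalities. For positive operators,
$\|\Gamma^{1/2}-\Gamma'^{1/2}\|_1\le\tr|\Gamma-\Gamma'|^{1/2}$ \cite{BKS75}, and for compact
ones, $\tr|Y+Z|^{1/2}\le\tr|Y|^{1/2}+\tr|Z|^{1/2}$ \cite{McC67}. They give
\eq{\big\|\Gamma^{1/2}\mathsf T\Gamma^{1/2}-\Gamma'^{1/2}\mathsf T\Gamma'^{1/2}\big\|_1
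\le C\sum_{ij}\sum_n\min(\rho_{ij},C\ee^{-\kappa n})^{1/2}
\le C\sum_{ij}\rho_{ij}^{1/4}\le C .}
Thus $D$ can be replaced in (\ref{ent}) by $B'\mathsf TB'^\dag$, with an error of the type
(\ref{rem}).

This operator is translation invariant on each circle. It decomposes into Fourier modes with
wave numbers $\varepsilon/\pi$, where $\varepsilon\in(2\pi^2/X)\mathbb Z$. The transform of
$f_0$ is
\eq{\hat f=\frac{\sqrt\pi}{\ch\varepsilon}
\big(\ee^{-i\pi/4-\varepsilon/2},\ \ee^{i\pi/4+\varepsilon/2}\big),}
and that of $\bar f_0$ has the components interchanged. Since $\chi_a^2=-\bar r_a$, the three
operators $K$, $U_+KU_+^\dag$ and $U_-KU_-^\dag$ become $\bar r_+\mathsf k$,
$\bar r_+\mathsf k$ and $\bar r_-W\mathsf kW^\dag$, with $W=1$ on $I_1$ and
\eq{\mathsf k=\frac1{4\,\mathrm{ch}^2\varepsilon}
\begin{pmatrix}1&i\ee^{-\varepsilon}\\ i\ee^{\varepsilon}&-1\end{pmatrix}.}
This matrix is nilpotent and has norm $1/(2\ch\varepsilon)$. So $z\mathsf k+\hc$ has the
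eigenvalues $\pm|z|/(2\ch\varepsilon)$. By (\ref{ceff}), the sum over modes for such a block is
\eq{2\sum_\varepsilon F\Big(\frac{\lambda|z|}{2g\,\ch\varepsilon}\Big)
=\frac X6\,\ceff\Big(\frac{\lambda|z|}{2g}\Big)+O(1),\label{modes}}
because the summand has bounded variation in $\varepsilon$.

It remains to list the blocks. The first term of (\ref{D}) has $|z|=2\sin\vartheta$ and gives
$\ceff$ on all three intervals. On $I_1$ the other two terms act in orthogonal spaces. They
have $|z|=2|\sin\delta_\pm|$ and give $c_++c_-$. On $I_2$ and $I_3$ they combine to
\eq{(1-\bar r_+)\,\mathsf k+(\bar r_--1)\,W\mathsf kW^\dag+\hc\label{front}}
For constant $W$ this has $|z|=|r_--r_+|=2\sin\vartheta$ and gives $\ceff$ once more.

In the remaining case, $I_2$ with $\nu=2$, take $\cos q_F>0$, so that
$W\propto\mathrm{diag}(1,\ee^{2i\vartheta})$. Then (\ref{front}) is a traceless Hermitian
matrix with first row
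\eq{\frac{\sin\vartheta}{\mathrm{ch}^2\varepsilon}\Big(\sin\Sigma,\ \
\ee^{-i\vartheta}\big[\sh\varepsilon-\ee^{\varepsilon+i\Sigma}\cos\vartheta\big]\Big).}
Its eigenvalues are plus and minus the length of this row. Multiplied by $\lambda/g$, this
length is the argument of $F$ in (\ref{cstar}), and the sum over modes gives $Xc_*/6+O(1)$. For
$\cos q_F<0$ one finds the same eigenvalues with $\varepsilon\to-\varepsilon$. Adding the three
intervals,
\eq{6S=\ceff\ln\ell_3+(c_++c_-)\ln\ell_1+c_*\ln\frac{\ell_2}{\ell_1}
+\ceff\ln\frac{\ell_3}{\ell_2}+6\mathcal R ,}
which is (\ref{main}) with the bounds (\ref{rem}).

\section{Revivals and late times}

For $1\le t\le\tau/2$, the lengths $\ell_1$ and $\ell_2$ are bounded and $\ell_3\asymp t$.
This recovers $S=(\ceff/3)\ln t+O(1)$ for all defects (\ref{ham}).

During any fixed number of further periods, $\ell_1$ stays bounded and
$\ell_3\asymp\max(d,L^{1/\nu})$. Then
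\eq{S(t)=\frac{\ceff}3\ln\ell_3-\frac{\ceff-c_*}6\ln\frac L{\ell_3}+O(1).}
At half filling the second term is absent. One finds (\ref{cft}), cut off at $d\sim L^{1/3}$.
At other fillings (\ref{cft}) fails already for $\sqrt L\ll d\ll L$, because particles and
holes then lie on opposite sides of the reflection. At the revivals themselves,
\eq{S(n_0\tau)=O(1)+\ln L\times\begin{cases}\ceff/9&q_F=\pi/2\\
(\ceff+c_*)/12&q_F\ne\pi/2.\end{cases}}

For $L\le t\le L^{\nu-\gamma}$, and $d$ larger than a fixed fraction of the period,
(\ref{main}) becomes
\eq{S(t)=\frac{\ceff}3\ln L+\frac{c_++c_--\ceff}{6(\nu-1)}\ln\frac tL+O(1).\label{drift}}
The same formula, with $t$ replaced by $T$, describes the average over $[T,2T]$ for all
$L\le T\le L^\nu$, since $\ln(L/\ell_3)$ has a bounded mean. For $t\ge L^\nu$ all three lengths
equal $L$, and one arrives at (\ref{late}). This includes the infinite-time average, and by
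(\ref{rem}) the mean deviation of $S(t)$ from it is bounded.

The direction of the drift depends on the type of defect. In the conformal case,
\eq{s=\lambda,\qquad s_+=\lambda\cos(q_F/2),\qquad s_-=\lambda\sin(q_F/2),}
so that $s_+^2+s_-^2=s^2$. For $x=1/\ch\omega$ one has $\dd F/\dd(x^2)=\frac12\omega\coth\omega$,
which decreases with $x$. Thus $\ceff$ is strictly concave in $s^2$, and $c_++c_->\ceff$. The
entropy rises above the maximum of (\ref{cft}) by an amount of order $\ln L$. Even the
homogeneous half-filled chain shows this effect. Its prefactor of $\ln L$ changes from $1/3$ to
$[1+2\ceff(1/\sqrt2)]/6\approx0.363$.

For a weak bond, on the other hand, $s/s_\pm\to2$ and $\ceff(s)\sim(6/\pi^2)s^2\ln(1/s)$. Hence
$(c_++c_-)/\ceff\to1/2$ as $\lambda\to0$, and the prefactor falls to three quarters of its value
in (\ref{cft}). Two defects with equal transmission thus give the same logarithmic growth at
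first, but can give opposite drifts later.

\section{Concluding remarks}

The three terms in (\ref{late}) have a simple origin. The first is the ground-state entropy
(\ref{static}). The other two come from the particle-hole pairs which the quench creates in the
two sectors. As long as the sectors stay in phase, these pairs interfere and only the
difference $\vartheta$ of the phase shifts matters. After dephasing, each sector contributes
with its own phase shift. The dephasing starts at the smallest scales and reaches $L$ only at
$t\sim L^\nu$. All scales have equal weight in the entropy, so the effect accumulates
logarithmically from $t\sim L$ onwards.

The derivation of (\ref{main}) used only that $F$ is even and Lipschitz, with $F(0)=0$. It
therefore covers the particle-number fluctuations and the R\'enyi entropies $S_n$ with finite
$n\ge1/2$. For $S_2$, the coefficient $\ceff(s)/6$ is replaced by
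$(2/\pi^2)\arcsin^2(s/\sqrt2)$, as in the static problem \cite{PE12}. In the homogeneous
half-filled chain this gives $\overline{S_2}=(17/72)\ln L+O(1)$, so $S_2$ drifts down while $S$
drifts up. Varying $F$ also yields the smoothed density of the single-particle entanglement
levels. For $\lambda=1$ and $t\le\tau/2$ their mean spacing, in the variable $\varepsilon$, is
$\pi^2/(2\ln t)$ to leading order, as inferred in \cite{EP12}.

We have not determined the bounded term $\mathcal R$, nor treated unequal lengths or fillings.
The pointwise bound in (\ref{rem}) cannot hold at all times, because a finite chain returns
arbitrarily close to its unentangled initial state. Whether large exceptional dips occur
already at $t\sim L^\nu$ remains open.

\section*{References}

\begin{thebibliography}{99}
\bibitem{P05} I. Peschel, J. Phys. A {\bf 38}, 4327 (2005).
\bibitem{SS08} K. Sakai and Y. Satoh, JHEP {\bf 12}, 001 (2008).
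\bibitem{EP10} V. Eisler and I. Peschel, Ann. Phys. (Berlin) {\bf 522}, 679 (2010).
\bibitem{EP07} V. Eisler and I. Peschel, J. Stat. Mech. P06005 (2007).
\bibitem{CC07} P. Calabrese and J. Cardy, J. Stat. Mech. P10004 (2007).
\bibitem{ISL09} F. Igl\'oi, Zs. Szatm\'ari and Y.-C. Lin, Phys. Rev. B {\bf 80}, 024405 (2009).
\bibitem{KL09} I. Klich and L. Levitov, Phys. Rev. Lett. {\bf 102}, 100502 (2009).
\bibitem{EP12} V. Eisler and I. Peschel, EPL {\bf 99}, 20001 (2012), arXiv:1205.4331.
\bibitem{WWR18} X. Wen, Y. Wang and S. Ryu, J. Phys. A {\bf 51}, 195004 (2018), arXiv:1711.02126.
\bibitem{SD11} J.-M. St\'ephan and J. Dubail, J. Stat. Mech. P08019 (2011), arXiv:1105.4846.
\bibitem{CoCa13} M. Collura and P. Calabrese, J. Phys. A {\bf 46}, 175001 (2013), arXiv:1302.4274.
\bibitem{MAC20} R. Modak, V. Alba and P. Calabrese, J. Stat. Mech. 083110 (2020), arXiv:2004.08706.
\bibitem{CE23} L. Capizzi and V. Eisler, SciPost Phys. {\bf 14}, 070 (2023), arXiv:2209.03297.
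\bibitem{Pu14} A. Pushnitski, \emph{The spectral density of a difference of spectral projections},
arXiv:1409.1728.
\bibitem{FP15} R. L. Frank and A. Pushnitski, \emph{The spectral density of a product of spectral
projections}, arXiv:1409.1206.
\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed.
(Oxford, 1986), Theorems 5.9 and 5.11.
\bibitem{MV74} H. L. Montgomery and R. C. Vaughan, J. London Math. Soc. (2) {\bf 8}, 73 (1974).
\bibitem{BKS75} M. Sh. Birman, L. S. Koplienko and M. Z. Solomyak, Izv. Vyssh. Uchebn. Zaved. Mat.
no.~3, 3 (1975); T. Ando, Math. Z. {\bf 197}, 403 (1988).
\bibitem{McC67} C. A. McCarthy, Israel J. Math. {\bf 5}, 249 (1967).
\bibitem{PE12} I. Peschel and V. Eisler, J. Phys. A {\bf 45}, 155301 (2012).
\end{thebibliography}

\end{document}
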